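\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Global Well-posedness and Finite-time Blow-up for the 2D Stochastic Self-consistent Keller-Segel-Navier-Stokes System: the Sharp Cellular Mass}
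\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Keller-Segel-Navier-Stokes system in $\R^2$ in which the cells push the fluid with the force $n\nabla c$ and the fluid is driven by a multiplicative noise. We show that $8\pi$ is the exact mass threshold, without any symmetry assumption. If the mass is at most $8\pi$, all data in $L^1\times L^2$ generate a unique global mild solution. If the mass exceeds $8\pi$, we bound the lifespan in terms of the initial free energy, outside an event whose probability is exponentially small for weak noise or concentrated data. In the absence of noise, every solution with supercritical mass and finite free energy blows up in finite time, whatever the initial velocity.
\end{abstract}

\section{Introduction}
This paper concerns the stochastic Keller-Segel-Navier-Stokes (KS-NS) system on the plane,
\begin{align}\label{sys}
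\left\{
\begin{array}{ll}
dn=\Delta n\,dt-\nabla\cdot(n\nabla c)\,dt-\bu\cdot\nabla n\,dt,&x\in\R^2,\ t>0,\\
-\Delta c=n,&x\in\R^2,\ t>0,\\
d\bu+((\bu\cdot\nabla)\bu+\nabla P)\,dt=\Delta\bu\,dt+n\nabla c\,dt+\bff(\bu)\,dW_t,\quad\nabla\cdot\bu=0,&x\in\R^2,\ t>0,\\
(n,\bu)(\cdot,0)=(n_0,\bu_0),&x\in\R^2.
\end{array}\right.
\end{align}
The unknowns are the density $n\ge0$ of the cells, the concentration $c$ of the chemical that attracts them, and the velocity $\bu$ and pressure $P$ of the fluid. The cells are carried by the fluid and act back on it through $n\nabla c$, and $W$ is a Wiener process. The cellular mass $M:=\int_{\R^2}n_0\,dx$ is conserved.

Without the fluid, \eqref{sys} is the Patlak-Keller-Segel (PKS) system \cite{Patlak,KS}, whose behavior is decided by $M$. Under moment and entropy conditions, solutions are global for $M<8\pi$ and blow up for $M>8\pi$ \cite{BDP}, and for $M=8\pi$ they are global and concentrate in infinite time \cite{BCM}. Wei \cite{Wei} proved that a solution with $L^1$ data is global if and only if $M\le8\pi$.

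The deterministic KS-NS system ($\bff={\bf 0}$) was introduced by Gong and He \cite{GH}, who proved global existence for $M<8\pi$. Lai, Wei and Zhou \cite{LWZ} reached $M=8\pi$ for data of finite free energy. Recently Wang, Wei and Zhang \cite{WWZ} treated all $n_0\in L^1\cap L^\infty$ and $\bu_0\in H^1$ with $M\le8\pi$. They showed that $\|n(t)\|_{L^\infty}$ is bounded if $M<8\pi$ and grows at most linearly if $M=8\pi$.

Much less is known for $M>8\pi$. The second moment obeys
\[
\frac d{dt}\int_{\R^2}|x|^2n\,dx=4M-\frac{M^2}{2\pi}+2\int_{\R^2}n\,\bu\cdot x\,dx,
\]
and the last term has no sign. It vanishes for radial solutions, for which the system decouples and blow-up follows \cite[Corollary 1]{GH}. To our knowledge, blow-up has been established only in such decoupled situations. The nonradial problem is raised in \cite{LWZ}, and both \cite{GH} and \cite{LWZ} point out that the fluid might suppress the singularity, as suitable prescribed flows are known to do \cite{KX,HT,KT}.

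Stochastic chemotaxis-fluid systems with a given potential force were studied in \cite{ZZ}. The self-consistent system \eqref{sys} was first treated by Kong, Lai and Tawri \cite{KLT}. Their main theorem gives a unique global solution, with moment bounds on the free energy, when $M<8\pi$. They assume that the data lie in $W^{2,p}$ for all $p>1$, that $n_0$ has a logarithmic moment, and that $\bff$ is Lipschitz on a scale of $L^p$-Sobolev spaces.

Our goal is to determine the mass threshold of \eqref{sys}. We extend the global well-posedness of \cite{KLT} to $M\le8\pi$, to data in $L^1\times L^2$, and to noise that is only Lipschitz in $L^2$. Our main contribution is the converse: blow-up for every $M>8\pi$, with no symmetry and no smallness of the velocity. This part appears to be new for $\bff={\bf 0}$ as well.

The blow-up proof does not use the second moment. It uses the free energy found in \cite{GH},
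\begin{equation}\label{free}
\cJ[n,\bu]:=\cF[n]+\frac12\int_{\R^2}|\bu|^2dx,\qquad
\cF[n]:=\int_{\R^2}n\ln n\,dx+\frac1{4\pi}\iint n(x)n(y)\ln|x-y|\,dx\,dy,
\end{equation}
and the cellular part of its dissipation,
\[
\cD[n]:=\int_{\{n>0\}}\frac{|\nabla n-n\nabla c|^2}{n}\,dx .
\]
We prove that for $M>8\pi$ the dissipation is bounded below by an exponential of $-\cF$. This inequality does not involve $\bu$, and it prevents $\cJ$ from staying finite for a long time. The idea of detecting blow-up by comparing energy and dissipation is taken from Winkler \cite{Winkler}, who used it for radial solutions of the fully parabolic system. The closest estimates that we know of are those of Mao, Liu and Li \cite{MLL}. They obtain logarithmic energy-dissipation estimates for radial chemotaxis systems through a weighted integral of the local mass in excess of $8\pi$. We control such an integral around every point, by the localized and symmetrized virial identity familiar from \cite{SS}. We then prove a logarithmic Hardy-Littlewood-Sobolev (HLS) inequality that allows any number of concentration points at unrelated scales.

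For global existence we use symmetrization. This method goes back to D\'iaz and Nagai \cite{DN}, and the observation that it is insensitive to the velocity is due to \cite{WWZ}. We give a direct proof of the comparison principle for our rougher velocities, and we use different barriers, which improve the rates in \cite{WWZ}.

\subsection{Definitions and Main Results}
All function spaces and spatial integrals are over $\R^2$ unless indicated, and $\|\cdot\|_p$ is the $L^p$ norm. Let $\mathcal P$ be the Helmholtz projection onto the space $L^2_\sigma$ of divergence-free $L^2$ fields. We take $\nabla c:=-\frac1{2\pi}\frac{x}{|x|^2}*n$, and we use the identity $\mathcal P(n\nabla c)=-\mathcal P\nabla\cdot(\nabla c\otimes\nabla c)$.

Fix a filtered probability space satisfying the usual conditions, and let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$. Write $\|\cdot\|_{HS}$ for the norm of the Hilbert-Schmidt class $L_2(U;L^2_\sigma)$. We assume that $\bff:L^2_\sigma\to L_2(U;L^2_\sigma)$ satisfies, for some $K,K'\ge0$:

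\medskip
\noindent(H1). $\|\bff(\bu)\|_{HS}^2\le K(1+\|\bu\|_2^2)$.

\smallskip
\noindent(H2). $\|\bff(\bu_1)-\bff(\bu_2)\|_{HS}\le K'\|\bu_1-\bu_2\|_2$.

\medskip
\noindent After projection by $\mathcal P$, these are the hypotheses of \cite{KLT} in the single case $\beta=0$, $p=q=2$. Set
\[
X:=L^1\times L^2_\sigma,\qquad Y:=L^{4/3}\times L^4 .
\]

\begin{definition}\label{def}
Let $\tau>0$ be the increasing limit of stopping times $\rho_l<\tau$, and let $z=(n,\bu)$ be an adapted process on $[0,\tau)$. We call $(n,\bu,\tau)$ a \textbf{local mild solution} of \eqref{sys} if, almost surely,
\begin{equation}\label{paths}
z\in C([0,\tau);X)\cap C((0,\tau);Y),\qquad\lim_{t\downarrow0}t^{1/4}\|z(t)\|_Y=0,
\end{equation}
and for all $t<\tau$,
\begin{align}
n(t)&=e^{t\Delta}n_0-\int_0^te^{(t-s)\Delta}\nabla\cdot\big(n(\bu+\nabla c)\big)\,ds,\label{mildn}\\
\bu(t)&=e^{t\Delta}\bu_0-\int_0^te^{(t-s)\Delta}\mathcal P\nabla\cdot(\bu\otimes\bu+\nabla c\otimes\nabla c)\,ds+\int_0^te^{(t-s)\Delta}\bff(\bu)\,dW_s.\label{mildu}
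\end{align}
On $[0,\rho_l]$ the last term is the stochastic convolution of $\one_{[0,\rho_l]}\bff(\bu)$. The solution is \textbf{maximal} if $\limsup_{t\uparrow\tau}\|z(t)\|_Y=\infty$ almost surely on $\{\tau<\infty\}$.
\end{definition}

For statements involving the free energy we will assume that
\begin{equation}\label{finite}
n_0\in L^{4/3},\qquad n_0\ln(1+|x|)\in L^1 .
\end{equation}
For $M>8\pi$ we put
\[
\kappa:=\frac{M(M-8\pi)}{8\pi}>0 .
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $0\le n_0\in L^1$ and $\bu_0\in L^2_\sigma$ be deterministic, with $M>0$, and assume (H1)-(H2). Then \eqref{sys} has a unique maximal mild solution $(n,\bu,\tau)$, and
\begin{equation}\label{crit}
\limsup_{t\uparrow\tau}\|n(t)\|_{4/3}=\infty\quad\text{almost surely on }\{\tau<\infty\}.
\end{equation}
\begin{itemize}
\item[(i)] If $M\le8\pi$, then $\tau=\infty$ almost surely. If $M<8\pi$, then almost surely
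\begin{equation}\label{decay}
\|n(t)\|_\infty\le\frac{32\pi M}{(8\pi-M)^2\,t},\qquad t>0.
\end{equation}
If $M=8\pi$ and $\gamma>0$, then almost surely
\begin{equation}\label{growth}
\|n(t)\|_\infty\le C_\gamma N\big(1+N(t-t_0)\big)^\gamma,\qquad N:=\|n(t_0)\|_\infty<\infty,\quad t\ge t_0>0.
\end{equation}
Here $C_\gamma$ depends only on $\gamma$, and $t_0=0$ is allowed if $n_0\in L^\infty$. If $M\le8\pi$ and \eqref{finite} holds, then for all $k\ge1$ and $T>0$,
\begin{equation}\label{moments}
\bE\sup_{t\le T}|\cJ[n,\bu](t)|^k+\bE\Big(\int_0^T\big(\cD[n]+\|\nabla\bu\|_2^2\big)\,dt\Big)^k<\infty .
\end{equation}
\item[(ii)] Let $M>8\pi$, assume \eqref{finite}, and set $\Lambda:=\exp(\cJ[n_0,\bu_0]/\kappa)$. There is a constant $C_M$, depending only on $M$, such that
\begin{equation}\label{blow}
\bP(\tau>C_M\Lambda)\le C_M\exp\Big(-\frac1{C_MK\Lambda}\Big),
\end{equation}
where the right side is $0$ if $K=0$. Moreover, $\bP(\tau\le C_M\Lambda)>0$ regardless of the size of $K\Lambda$ in each of the following cases:
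\begin{itemize}
\item[(a)] the noise is additive, $\bff\equiv{\bf g}\in L_2(U;H^1\cap L^2_\sigma)$;
\item[(b)] the noise is linear, $U=\R$ and $\bff(\bu)=\alpha\bu$ with $\alpha\in\R$.
\end{itemize}
\end{itemize}
\end{theorem}

Replacing $n_0$ by $\lambda^{-2}n_0(\cdot/\lambda)$ multiplies $\Lambda$ by $\lambda^2$. Hence, for any noise, any velocity and any supercritical profile satisfying \eqref{finite}, the rescaled data blow up by time $C\lambda^2$ with probability at least $1-Ce^{-1/(C\lambda^2)}$. So the condition $M\le8\pi$ in (i) is sharp for every $\bff$. For $\bff\ne{\bf 0}$ we do not claim that blow-up is almost sure. We also do not discuss the higher regularity obtained in \cite{KLT}, which requires smoother noise. Without noise the dichotomy is complete.

\begin{corollary}\label{cor}
Let $\bff={\bf 0}$, $0\le n_0\in L^1$, $n_0\ln(1+|x|)\in L^1$ and $\bu_0\in L^2_\sigma$. Then the solution of \eqref{sys} is global if and only if $M\le8\pi$.
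\end{corollary}

The blow-up results rest on the following scale-invariant inequality.

\begin{theorem}\label{ineq}
For every $M>8\pi$ there is $c_M>0$ such that
\[
\cD[n]\ge c_M\,e^{-\cF[n]/\kappa}
\]
for all $0\le n\in H^1\cap L^\infty$ with $\int n\,dx=M$ and $n\ln(1+|x|)\in L^1$.
\end{theorem}

Section \ref{s2} collects the tools that we need. Section \ref{s3} constructs the maximal solution and proves \eqref{crit} and the free-energy identity. Section \ref{s4} proves Theorem \ref{main}(i). Section \ref{s5} proves Theorem \ref{ineq}, Theorem \ref{main}(ii) and Corollary \ref{cor}.

\section{Preliminaries}\label{s2}
We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$. The HLS inequality and a splitting of the kernel give
\begin{equation}\label{pot}
\|\nabla c\|_4\lesssim\|n\|_{4/3},\qquad \|\nabla c\|_\infty\lesssim\big\||\cdot|^{-1}*|n|\big\|_\infty\lesssim\|n\|_1^{1/2}\|n\|_\infty^{1/2}.
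\end{equation}
We also use Ladyzhenskaya's inequality $\|g\|_4^2\lesssim\|g\|_2\|\nabla g\|_2$ and the classical estimates for the heat semigroup.

\begin{lemma}[{see \cite[Chapter IV]{LSU}}]\label{heat}
For $1\le q\le p\le\infty$ and $t>0$,
\[
\|e^{t\Delta}g\|_p\lesssim t^{\frac1p-\frac1q}\|g\|_q,\qquad\|\nabla e^{t\Delta}g\|_p\lesssim t^{-\frac12+\frac1p-\frac1q}\|g\|_q .
\]
For $1<p<\infty$, the map $g\mapsto\nabla^2\int_0^te^{(t-s)\Delta}g(s)\,ds$ is bounded on $L^p((0,\infty)\times\R^2)$.
\end{lemma}

The next lemma is the sharp logarithmic HLS inequality.

\begin{lemma}[\cite{Beckner,CL}]\label{loghls}
Let $g\ge0$ have mass $m>0$, and let $g\ln g$ and $g\ln(1+|x|^2)$ be integrable. Then
\[
\frac1{4\pi}\iint g(x)g(y)\ln\frac1{|x-y|}\,dx\,dy\le\frac m{8\pi}\Big(\int g\ln g\,dx+m(1+\ln\pi-\ln m)\Big)\le\frac m{8\pi}\int g\ln g\,dx+\frac m8 .
\]
\end{lemma}

The negative part of the entropy is handled by the elementary inequality
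\begin{equation}\label{neg}
a\ln^-a\le a\psi+e^{-\psi},\qquad a,\psi\ge0 .
\end{equation}
Put $\phi(x):=\ln(1+|x|^2)$, so that $|\nabla\phi|\le1$. Taking $\psi=2\phi$, we obtain for $n\ge0$
\begin{equation}\label{dom}
n\ln^-n\le2n\phi+e^{-2\phi},\qquad|n\ln n|\le4n^{5/4}+2n\phi+e^{-2\phi}.
\end{equation}
The double integral in \eqref{free} is a bounded quadratic form on $L^{5/4}\cap L^1((1+\phi)dx)$. By \eqref{dom} and dominated convergence, $\cF$ is therefore finite and continuous on the nonnegative cone of this space.

Our last tool is an estimate for the stochastic convolution.

\begin{lemma}\label{conv}
Let ${\bf g}$ be progressively measurable with $\sup_{t\le T}\bE\|{\bf g}(t)\|_{HS}^8<\infty$. Then $\bZ(t)=\int_0^te^{(t-s)\Delta}{\bf g}\,dW_s$ has a version in $C([0,T];H^{1/2})\subset C([0,T];L^2\cap L^4)$, and for $\lambda\ge0$,
\[
\bE\sup_{t\le T}\|e^{-\lambda t}\bZ(t)\|_{H^{1/2}}^8\le C_T(1+\lambda)^{-4/5}\sup_{t\le T}\bE\|e^{-\lambda t}{\bf g}(t)\|_{HS}^8 .
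\]
\end{lemma}
\begin{proof}
Let $S(t)=e^{-\lambda t}e^{t\Delta}$. The factorization formula \cite[Section 5.3]{DZ} gives
\[
e^{-\lambda t}\bZ(t)=\frac{\sin(2\pi/5)}{\pi}\int_0^t(t-s)^{-\frac35}S(t-s)V(s)\,ds,\qquad V(s)=\int_0^s(s-r)^{-\frac25}S(s-r)e^{-\lambda r}{\bf g}(r)\,dW_r .
\]
By the Burkholder-Davis-Gundy (BDG) and Minkowski inequalities,
\[
\bE\|V(s)\|_2^8\lesssim\Big(\int_0^Tr^{-4/5}e^{-2\lambda r}dr\Big)^4\sup_{r\le T}\bE\|e^{-\lambda r}{\bf g}(r)\|_{HS}^8 .
\]
We have $\|S(t)\|_{L^2\to H^{1/2}}\le C_Tt^{-1/4}$ and $t^{-3/5-1/4}\in L^{8/7}(0,T)$. So the first integral maps $V\in L^8(0,T;L^2)$ into $C([0,T];H^{1/2})$, with norm bounded uniformly in $\lambda$.
\end{proof}

\section{Local-in-time Existence}\label{s3}
We work in the scale-invariant norms used in \cite{LWZ} for the deterministic system, and we truncate the nonlinearity as in \cite{ZZ,KLT}. Since the data are critical, the truncation level has to depend on time.

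\begin{theorem}\label{local}
Under the assumptions of Theorem \ref{main}, there is a maximal mild solution $(n,\bu,\tau)$. Every local mild solution is a restriction of it.
\end{theorem}
\begin{proof}
{\bf Step 1}: The truncated system. Define
\[
\mathcal N(z):=\big(n(\bu+\nabla c),\ \bu\otimes\bu+\nabla c\otimes\nabla c\big),\qquad\mathcal S(t)(F,G):=\big(e^{t\Delta}\nabla\cdot F,\ e^{t\Delta}\mathcal P\nabla\cdot G\big).
\]
By \eqref{pot}, $\mathcal N$ is a bounded quadratic map from $Y$ to $L^1\times L^2$. By Lemma \ref{heat}, $\mathcal S(t)$ maps $L^1\times L^2$ into $X$ with norm $\lesssim t^{-1/2}$, and into $Y$ with norm $\lesssim t^{-3/4}$. The retraction $\Pi_Rz:=z\min\{1,R/\|z\|_Y\}$ is $2$-Lipschitz on $Y$, so $\mathcal N\circ\Pi_R$ has Lipschitz constant $\lesssim R$.

For $m\in\mathbb N$ and a small absolute constant $\delta>0$, let $R_m(t):=\delta t^{-1/4}+m$ and
\[
\Phi(z)(t):=e^{t\Delta}(n_0,\bu_0)-\int_0^t\mathcal S(t-s)\mathcal N\big(\Pi_{R_m(s)}z(s)\big)\,ds+\Big(0,\int_0^te^{(t-s)\Delta}\bff(\bu)\,dW_s\Big).
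\]
Let $S_T$ be the Banach space of adapted processes that have the path properties \eqref{paths} on $[0,T]$ and satisfy
\[
\|z\|_{S_T}^8:=\bE\sup_{0<t\le T}e^{-8\lambda t}\big(\|z(t)\|_X+t^{1/4}\|z(t)\|_Y\big)^8<\infty .
\]
The map $\Phi$ preserves \eqref{paths}. For its first term this follows from the density of $X\cap Y$ in $X$. For the second it follows from $\|\mathcal N(\Pi_{R_m(s)}z(s))\|_{L^1\times L^2}=o(s^{-1/2})$, and for the third from Lemma \ref{conv}. Also $\Phi(0)\in S_T$. The Lipschitz constant of the second term on $S_T$ is at most a multiple of
\[
\sup_{t\le T}\ t^{1/4}\int_0^t(t-s)^{-3/4}e^{-\lambda(t-s)}\big(\delta s^{-1/4}+m\big)s^{-1/4}\,ds\lesssim\delta+m\lambda^{-1/4},
\]
as one sees by splitting the integral at $t/2$. That of the third term is at most $C_TK'(1+\lambda)^{-1/10}$. We fix $\delta$ small, and then take $\lambda$ large in terms of $m$, $T$ and $K'$. Then $\Phi$ is a contraction. Since $T$ is arbitrary, we obtain a global solution $z_m$ of $z=\Phi(z)$.

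The same estimates apply with all integrands multiplied by $\one_{[0,\rho]}$, for a stopping time $\rho$. After a further stopping that makes the norms bounded, they show that two solutions of $z=\Phi(z)$ on $[0,\rho]$ coincide there.

\smallskip
{\bf Step 2}: Removal of the truncation. Let
\[
\tau_m:=m\wedge\inf\{t>0:\|z_m(t)\|_Y\ge R_m(t)\}.
\]
By \eqref{paths} this is a positive stopping time, and $z_m$ solves \eqref{mildn}-\eqref{mildu} on $[0,\tau_m]$. By the uniqueness in Step 1, $z_{m+1}=z_m$ on $[0,\tau_m]$, and so $\tau_m<\tau_{m+1}$. Set $\tau:=\lim\tau_m$ and $z:=z_m$ on $[0,\tau_m]$. If $\tau<\infty$, then $\|z(\tau_m)\|_Y\ge m$ for large $m$, so this solution is maximal.

Any other local solution $(z',\tau')$ solves the $m$-th truncated system until its $Y$ norm reaches $R_m$. Hence $z'=z$ on $[0,\tau\wedge\tau')$. The continuity of $z'$ in $Y$ then forces $\tau'\le\tau$.
\end{proof}

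From now on $(n,\bu,\tau)$ is the maximal solution and $\bb:=\bu+\nabla c$. Thus $\bb\in C((0,\tau);L^4)$ and
\[
\partial_tn=\nabla\cdot(\nabla n-n\bb),\qquad\nabla\cdot\bb=-n .
\]

\begin{theorem}\label{reg}
Almost surely the following hold.
\begin{itemize}
\item[(i)] $n\in L^\infty_{loc}((0,\tau);L^\infty)\cap L^2_{loc}((0,\tau);H^2)\cap H^1_{loc}((0,\tau);L^2)$.
\item[(ii)] $n(t)\ge0$ and $\int n(t)\,dx=M$ for $t<\tau$.
\item[(iii)] If $n_0\phi\in L^1$, then $\int n(t)\phi\,dx$ is locally bounded on $[0,\tau)$, and $n(t)\phi\to n_0\phi$ in $L^1$ as $t\downarrow0$. If \eqref{finite} holds, then $\cF[n(t)]\to\cF[n_0]$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We restart \eqref{mildn} at $t_0>0$. For $4/3\le q\le p\le\infty$, Lemma \ref{heat} gives
\[
\|n(t)\|_p\lesssim(t-t_0)^{\frac1p-1}\|n(t_0)\|_1+\int_{t_0}^t(t-s)^{-\frac34+\frac1p-\frac1q}\|\bb\|_4\|n\|_q\,ds .
\]
Starting from $q=4/3$ and lowering $1/q$ by $1/8$ at each step, we reach $L^\infty$ in six steps. Then $n\bb$ is bounded in $L^2\cap L^4$, locally in time. By the last part of Lemma \ref{heat}, $\nabla n\in L^2_{t,x}\cap L^4_{t,x}$ locally in time. Hence $\nabla\cdot(n\bb)=\bb\cdot\nabla n-n^2\in L^2_{t,x}$, and a second application gives (i).

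(ii) Integrating \eqref{mildn} in $x$ gives the conservation of mass. Choose $t_1\in(0,\tau)$ so that $\sup_{t\le t_1}t^{1/4}\|\bb(t)\|_4$ is small, and regard \eqref{mildn} as a linear equation for $n$ with given $\bb$. Its right side is a contraction for each of the norms
\begin{equation}\label{two}
\sup_{t\le t_1}t^{1/4}\|n(t)\|_{4/3},\qquad\sup_{t\le t_1}\|n(t)\|_{4/3}.
\end{equation}
Let $n^j$ solve the linear equation with drift $\bb\one_{\{t>1/j\}}$. By \eqref{paths}, $n^j\to n$ in the first norm. For $t\le1/j$ we have $n^j=e^{t\Delta}n_0\ge0$. As in (i), $n^j\in L^2_{loc}H^1\cap H^1_{loc}H^{-1}$. Testing with the negative part and using Ladyzhenskaya's inequality, we get $\frac d{dt}\|n^j_-\|_2^2\lesssim\|\bb\|_4^4\|n^j_-\|_2^2$. So $n^j\ge0$, and hence $n\ge0$ on $[0,t_1]$. The same inequality for $n_-$ covers $[t_1,\tau)$.

(iii) The functions $\phi_j:=\phi-\ln(1+|x|^2/j)$ are bounded, increase to $\phi$, and satisfy $|\nabla\phi_j|\le1$ and $|\Delta\phi_j|\le4$. Testing with $\phi_j$ and letting $j\to\infty$ gives
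\[
\int n(t)\phi\,dx\le\int n_0\phi\,dx+4Mt+\int_0^t\|n\|_{4/3}\|\bb\|_4\,ds .
\]
The last integrand is $o(s^{-1/2})$ near $0$. Since $n(t)\to n_0$ in $L^1$, the lemmas of Fatou and Scheff\'e give $n(t)\phi\to n_0\phi$ in $L^1$. If $n_0\in L^{4/3}$, the contraction in the second norm of \eqref{two} shows that $n$ is bounded in $L^{4/3}$ near $t=0$. Then $n(t)\to n_0$ in $L^{5/4}$, and we use the continuity of $\cF$.
\end{proof}

We turn to the fluid. On $[t_0,\tau_m]$, with $t_0>0$, the tensor $\bu\otimes\bu+\nabla c\otimes\nabla c$ is bounded in $L^2$. So \eqref{mildu} is a stochastic heat equation with forcing in $L^2_tH^{-1}$. It follows that $\bu\in L^2_{loc}((0,\tau);H^1)$, and It\^o's formula \cite[Theorem 4.2.5]{PR} gives, on $(0,\tau)$,
\begin{equation}\label{kin}
\frac12\,d\|\bu\|_2^2+\|\nabla\bu\|_2^2\,dt=\Big(\int n\,\bu\cdot\nabla c\,dx+\frac12\|\bff(\bu)\|_{HS}^2\Big)dt+d\cM_t .
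\end{equation}
Here $\int n\,\bu\cdot\nabla c\,dx=\int\nabla c\otimes\nabla c:\nabla\bu\,dx$, and
\begin{equation}\label{mart}
\cM_t:=\int_0^t\langle\bu,\bff(\bu)\,dW_s\rangle,\qquad d\langle\cM\rangle_t\le K\|\bu\|_2^2(1+\|\bu\|_2^2)\,dt .
\end{equation}

\begin{proposition}\label{cont}
The blow-up criterion \eqref{crit} holds.
\end{proposition}
\begin{proof}
Let $\Omega_*$ be the event that $\tau<\infty$ and $\|n(t)\|_{4/3}$ stays bounded as $t\uparrow\tau$. Fix rational numbers $0<t_0<R$. On $\{\tau>t_0,\ \|\bu(t_0)\|_2\le R\}$ put
\[
\rho:=R\wedge\tau\wedge\inf\{t\ge t_0:\|n(t)\|_{4/3}>R\}.
\]
On $[t_0,\rho)$ we have $|\int n\,\bu\cdot\nabla c\,dx|\lesssim R^2\|\nabla\bu\|_2$. By \eqref{kin} and the BDG and Gr\"onwall inequalities, $\sup_{[t_0,\rho)}\|\bu\|_2^2+\int_{t_0}^\rho\|\nabla\bu\|_2^2\,dt$ has finite expectation on this event. We take the union over $t_0$ and $R$. Almost surely on $\Omega_*$, it follows that $\bu$ is bounded in $L^2$ on $[0,\tau)$ and that $h(t):=\|\bu(t)\|_4$ belongs to $L^4(\tau/2,\tau)$.

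Apply Lemma \ref{conv} to $\one_{[0,\tau)}\bff(\bu)$, cut off once $\|\bu\|_2$ exceeds $j\in\mathbb N$. This shows that, almost surely on $\Omega_*$, the stochastic convolution in \eqref{mildu} is bounded in $L^4$ on $[0,\tau)$. Restarting \eqref{mildu} at $t_1\in(\tau/2,\tau)$, we get
\[
h(t)\le C(\omega,t_1)+C\int_{t_1}^t(t-s)^{-3/4}h(s)^2\,ds,\qquad t_1<t<\tau .
\]
By the one-dimensional HLS inequality, convolution with $|t|^{-3/4}$ maps $L^3$ into $L^{12}$. Therefore
\[
\|h\|_{L^{12}(t_1,t)}\le C'(\omega,t_1)+C\|h\|_{L^4(t_1,\tau)}\|h\|_{L^{12}(t_1,t)} .
\]
For $t_1$ close to $\tau$ this gives $h\in L^{12}(t_1,\tau)$. Since $|t|^{-3/4}\in L^{6/5}_{loc}$, the function $h$ is then bounded. This contradicts maximality, so $\bP(\Omega_*)=0$.
\end{proof}

\begin{proposition}\label{energy}
Assume \eqref{finite}. Almost surely, $\nabla n\in L^1_{loc}((0,\tau);L^1)$, the function $\cF[n(t)]$ is locally absolutely continuous on $(0,\tau)$, and
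\begin{equation}\label{dF}
\frac d{dt}\cF[n]=-\cD[n]-\int n\,\bu\cdot\nabla c\,dx .
\end{equation}
Moreover, $\cJ(t):=\cJ[n(t),\bu(t)]$ satisfies, for all $t<\tau$,
\begin{equation}\label{dJ}
\cJ(t)+\int_0^t\big(\cD[n]+\|\nabla\bu\|_2^2\big)\,ds=\cJ(0)+\frac12\int_0^t\|\bff(\bu)\|_{HS}^2\,ds+\cM_t .
\end{equation}
\end{proposition}
\begin{proof}
Test the equation for $n$ with $\ln(1+n/\varepsilon)$. By the conservation of mass and $\nabla\cdot\bb=-n$,
\[
\frac d{dt}\int\Big(n\ln(n+\varepsilon)+\varepsilon\ln\big(1+\tfrac n\varepsilon\big)\Big)dx=-\int\frac{|\nabla n|^2}{n+\varepsilon}\,dx+\int n\Big(n-\varepsilon\ln\big(1+\tfrac n\varepsilon\big)\Big)dx .
\]
We integrate over a compact subinterval of $(0,\tau)$ and let $\varepsilon\downarrow0$, using \eqref{dom} and monotone convergence. We find that $I:=\int_{\{n>0\}}|\nabla n|^2/n\,dx$ is locally integrable in time. So is $\|\nabla n\|_1\le\sqrt{MI}$, and
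\[
\frac d{dt}\int n\ln n\,dx=-I+\int n^2dx=-I+\int\nabla n\cdot\nabla c\,dx .
\]
Next let $\Gamma_j(x):=\zeta(j^{-1}\ln|x|)\ln|x|$, where $\zeta\in C_c^\infty(\R;[0,1])$ equals $1$ near $0$. Then $\Gamma_j\in C_c^\infty(\R^2)$, $|\Gamma_j|\le|\ln|x||$ and $|\nabla\Gamma_j|\lesssim|x|^{-1}$. We have
\[
\frac d{dt}\,\frac1{4\pi}\int n\,(\Gamma_j*n)\,dx=-\frac1{2\pi}\int(\nabla n-n\bb)\cdot(\nabla\Gamma_j*n)\,dx .
\]
By \eqref{pot} and dominated convergence we may let $j\to\infty$ in the time-integrated form. Thus the double integral term in \eqref{free} has derivative $\int(\nabla n-n\bb)\cdot\nabla c\,dx$. Adding the two derivatives gives \eqref{dF}. Finally we add \eqref{kin}, integrate from $t_0$ to $t$, and let $t_0\downarrow0$ using Theorem \ref{reg}(iii).
\end{proof}

\section{Global-in-time Existence}\label{s4}
The bounds on $n$ in this section are pathwise. We begin with a form of the comparison principle of \cite{DN,WWZ} that needs only the regularity in Theorem \ref{reg}.

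\begin{lemma}\label{comp}
Let $0\le t_0<t_1<\tau$, let $\sigma>0$ be smooth on $[t_0,t_1]$, and let $\bar A(t,s)$ be smooth on $\{t_0\le t\le t_1,\ 0\le s\le\sigma(t)\}$. Suppose that $\bar A(t,0)=0$, that $\bar A(t,\sigma(t))=M$, and that for $0<s<\sigma(t)$,
\begin{equation}\label{super}
\bar A_s>0,\qquad\bar A_{ss}<0,\qquad\bar A_t\ge4\pi s\bar A_{ss}+\bar A\bar A_s .
\end{equation}
If $\|n(t_0)\|_\infty\le M/\sigma(t_0)$, then $\|n(t)\|_\infty\le\bar A_s(t,0)$ for all $t\in[t_0,t_1]$.
\end{lemma}
\begin{proof}
Extend $\bar A$ by the value $M$ for $s\ge\sigma(t)$. The extension is concave in $s$ and Lipschitz in $t$. Let $n^*$ be the decreasing rearrangement of $n$, and put
\[
A(t,s):=\int_0^sn^*(t,r)\,dr=\sup_{|O|=s}\int_On(t)\,dx,\qquad\Theta(t):=\max_{s\ge0}\big(A(t,s)-\bar A(t,s)\big)\ge0 .
\]
Only the values $s\le\max\sigma$ matter in the maximum. Since $n\in C([t_0,t_1];L^1)\cap H^1_{loc}((0,\tau);L^2)$, the function $\Theta$ is continuous on $[t_0,t_1]$ and locally absolutely continuous on $(t_0,t_1]$. By concavity, $\Theta(t_0)=0$. We will show that $\Theta'\le C\Theta$ almost everywhere. Then $\Theta\equiv0$, and the lemma follows because $\|n(t)\|_\infty=\lim_{s\downarrow0}A(t,s)/s$.

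Fix a time $t$ at which $\Theta$ is differentiable, $n$ is differentiable in $L^2$, and $n(t)\in H^2$ satisfies the equation. We may assume that $\Theta(t)>0$, since otherwise $\Theta'(t)=0$. The maximum is then attained at some $s_0\in(0,\sigma(t))$. We drop $t$ from the notation and set $k:=\bar A_s(s_0)>0$.

\smallskip
{\bf Step 1}: The extremal set. For $s\ne s_0$ we have
\[
A(s)\le\bar A(s)+\Theta<A(s_0)+k(s-s_0).
\]
So $s_0$ is the only maximum point of $A(s)-ks=\int_0^s(n^*-k)\,dr$. Hence $O:=\{n>k\}$ has measure $s_0$, and $\int_On\,dx=A(s_0)$. The function $t'\mapsto\int_On(t')\,dx-\bar A(t',s_0)$ touches $\Theta$ from below at $t$. Therefore
\begin{equation}\label{touch}
\Theta'=\int_O\partial_tn\,dx-\bar A_t(s_0).
\end{equation}

{\bf Step 2}: The diffusion term. Let $\mu(l):=|\{n>l\}|$. For $l$ near $k$, define $\nu(l)$ by $\bar A_s(\nu(l))=l$. Then
\[
\int_l^\infty\mu(r)\,dr=\max_{s\ge0}\big(A(s)-ls\big)\le\Theta+\bar A(\nu(l))-l\nu(l),
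\]
with equality at $l=k$. The right side has derivative $-\nu(l)$, so $\int_k^{k+h}\mu\ge\int_k^{k+h}\nu$ for small $h>0$. Consequently there is a sequence $h\downarrow0$ along which
\[
\mu(k+h)\ge\nu(k+h)=s_0-\frac{h+o(h)}{|\bar A_{ss}(s_0)|}.
\]
Let $O_h:=\{k<n<k+h\}$. The isoperimetric inequality, the coarea formula and the Cauchy-Schwarz inequality give
\[
4\pi\mu(k+h)\,h^2\le\Big(\int_{O_h}|\nabla n|\,dx\Big)^2\le\big(s_0-\mu(k+h)\big)\int_{O_h}|\nabla n|^2dx .
\]
Along our sequence, then, $\liminf h^{-1}\int_{O_h}|\nabla n|^2dx\ge4\pi s_0|\bar A_{ss}(s_0)|$.

\smallskip
{\bf Step 3}: Conclusion. Let $\eta_h:=\min\{1,(n-k)_+/h\}$. Then $n\nabla\eta_h=\nabla(k\eta_h+\frac h2\eta_h^2)$. Since $\nabla\cdot\bb=-n$,
\[
\int\eta_h\,\partial_tn\,dx=-\frac1h\int_{O_h}|\nabla n|^2dx+\int n\Big(k\eta_h+\frac h2\eta_h^2\Big)dx .
\]
In the limit we get $\int_O\partial_tn\,dx\le4\pi s_0\bar A_{ss}(s_0)+k(\bar A(s_0)+\Theta)$. By \eqref{touch} and \eqref{super}, $\Theta'\le k\Theta\le(\max\bar A_s)\Theta$.
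\end{proof}

We can now prove the first half of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}(i)]
{\bf Step 1}: The case $M<8\pi$. Let $0<t_0<\tau$ and $\bar M:=16\pi M/(8\pi+M)\in(M,8\pi)$. Set
\[
\bar A=\frac{\bar Ms}{s+a(t)},\qquad\sigma=\frac{Ma(t)}{\bar M-M},\qquad a(t)=a_0+\frac{(8\pi-\bar M)(\bar M-M)}{\bar M}(t-t_0).
\]
For $s\le\sigma$ we have $a/(s+a)\ge(\bar M-M)/\bar M$, so
\[
\bar A_t-4\pi s\bar A_{ss}-\bar A\bar A_s=\frac{\bar Ms}{(s+a)^2}\Big(\frac{(8\pi-\bar M)a}{s+a}-a'\Big)\ge0 .
\]
Lemma \ref{comp} applies if $a_0>0$ is small. It gives
\[
\|n(t)\|_\infty\le\frac{\bar M}{a(t)}\le\frac{32\pi M}{(8\pi-M)^2(t-t_0)} .
\]
Letting $t_0\downarrow0$, we obtain \eqref{decay} for $t<\tau$.

\smallskip
{\bf Step 2}: The case $M=8\pi$. We may assume that $\gamma\le1$. Put $\varepsilon:=\gamma/16$. Since $\int_0^\varepsilon d\xi/\xi=\infty$, there are $\xi_0\in(0,\varepsilon)$ and a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,\xi_0]$, $\chi=1$ on $[\varepsilon,1]$ and $\xi\chi'(\xi)\le\varepsilon$. Let
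\[
\psi(\xi):=2\lambda\int_\xi^1(1-r)\chi(r)\,dr,
\]
where $\lambda\in[1,2]$ is chosen so that $\psi(0)=1$. Then $\psi=1$ on $[0,\xi_0]$ and $\psi\ge\frac12$ on $[0,\varepsilon]$. Moreover,
\begin{equation}\label{pos}
\xi(\psi''+\psi')+\gamma\psi=2\lambda\xi^2\chi-2\lambda(1-\xi)\xi\chi'+\gamma\psi>0\quad\text{on }[0,1].
\end{equation}
Indeed, this expression is at least $\gamma/4$ on $[0,\varepsilon]$ and at least $2\varepsilon^2$ on $[\varepsilon,1]$.

With $N=\|n(t_0)\|_\infty$ and a large constant $\ell_0$, define
\[
\sigma(t)=\frac{8\pi}N+4\pi(t-t_0),\qquad\xi=\frac s{\sigma(t)},\qquad\ell(t)=\ell_0\Big(\frac{\sigma(t)}{\sigma(t_0)}\Big)^{1+\gamma},\qquad q=1+\ell\xi,
\]
and let $\bar A=8\pi(1-w)$ with $w=\psi(\xi)/q$. The last condition in \eqref{super} reads $w_t\le4\pi\partial_s(sw_s+w-w^2)$. We compute
\[
\frac\sigma{4\pi}w_t=-\frac{\xi\psi'}q-\frac{\gamma\ell\xi\psi}{q^2},\qquad sw_s+w-w^2=\frac{\xi\psi'}q+\frac{\psi(1-\psi)}{q^2}.
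\]
So the condition is equivalent to
\[
\xi(\psi''+\psi')+\gamma\frac{\ell\xi}q\psi\ge2(1-\psi)\Big(\frac{\ell\psi}{q^2}-\frac{\psi'}q\Big).
\]
This is clear on $[0,\xi_0]$. On $[\xi_0,1]$, as $\ell\to\infty$, the left side tends uniformly to the function in \eqref{pos} and the right side tends uniformly to $0$. So it holds once $\ell_0$ is large in terms of $\gamma$.

Clearly $w_\xi<0$ for $\xi<1$. Next,
\[
q\,w_{\xi\xi}=\psi''-2\ell\psi'/q+2\ell^2\psi/q^2 .
\]
This is positive outside $[\xi_0,\varepsilon]$, where $\psi''\ge0$. On $[\xi_0,\varepsilon]$ we have $\xi^2q\,w_{\xi\xi}\ge-4\varepsilon^2+(\ell\xi/q)^2$, which is positive for large $\ell_0$. Lemma \ref{comp} now gives, for $t_0\le t<\tau$,
\[
\|n(t)\|_\infty\le\frac{8\pi\ell(t)}{\sigma(t)}=\ell_0N\Big(1+\frac{N(t-t_0)}2\Big)^\gamma .
\]
This is \eqref{growth}. In both cases, Proposition \ref{cont} shows that $\tau=\infty$ almost surely.

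\smallskip
{\bf Step 3}: Moments of the free energy. Let $\vartheta:=1-M/(8\pi)\ge0$. By Lemma \ref{loghls} and \eqref{dom}, $\cF[n]\ge-2\vartheta\int n\phi\,dx-C_0$ with an absolute constant $C_0$. Hence
\[
\mathcal E:=\cJ+3\vartheta\int n\phi\,dx+C_0+1\ge1+\frac12\|\bu\|_2^2+\vartheta\int n\phi\,dx,\qquad|\cJ|\lesssim\mathcal E .
\]
Since $|\nabla\phi|\le1$, we have
\[
\frac d{dt}\int n\phi\,dx\le\|\nabla n-n\bb\|_1\le\sqrt{M\cD[n]}+\|n\|_2\|\bu\|_2 .
\]
Also $\vartheta\|n(t)\|_2\lesssim t^{-1/2}$, by \eqref{decay} if $M<8\pi$ and trivially if $M=8\pi$. So \eqref{dJ} and \eqref{mart} give
\[
\mathcal E(t)+\int_0^t\Big(\frac12\cD[n]+\|\nabla\bu\|_2^2\Big)ds\le\mathcal E(0)+C\int_0^t(1+s^{-1/2})\,\mathcal E\,ds+\cM_t,\qquad d\langle\cM\rangle_t\le C\mathcal E^2dt .
\]
Let $k>2$, and stop the process when $\mathcal E$ reaches a level $j$. By the H\"older and BDG inequalities, the suprema over $[0,t]$ of the last two terms have $k$-th moments at most $C_{k,T}\int_0^t\bE\,\mathcal E^k\,ds$. Gr\"onwall's inequality and the limit $j\to\infty$ give \eqref{moments} for $k>2$, and hence for all $k\ge1$.
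\end{proof}

\section{Finite-time Blow-up}\label{s5}
We first prove Theorem \ref{ineq}, so for the moment $n$ does not depend on time. Let $B(x,r)$ be the open disc with center $x$ and radius $r$, and let
\[
M_n(x,r):=\int_{B(x,r)}n\,dy .
\]
The first lemma shows that the dissipation controls the mass in excess of $8\pi$, summed over all small scales.

\begin{lemma}\label{excess}
Let $0\le n\in H^1\cap L^\infty$ have mass $M$ and $\cD[n]<\infty$. For all $x_0\in\R^2$ and $R>0$,
\[
\int_0^R\big(M_n(x_0,r)-8\pi\big)_+\frac{dr}r\le\frac R2\sqrt{M\cD[n]}+\frac{M^2}{4\pi}.
\]
\end{lemma}
\begin{proof}
Take $x_0=0$ and fix $r>0$. Let $\omega(x):=\min\{1,r/|x|\}$ and $V(x):=\omega(x)^2x$. The field $V$ is Lipschitz, $|V|\le r$, and $\nabla\cdot V=2\cdot\one_{B(0,r)}$. We have
\[
|V(x)-V(y)|^2-\omega(x)^2\omega(y)^2|x-y|^2=\big(\omega(x)^2-\omega(y)^2\big)\big(\omega(x)^2|x|^2-\omega(y)^2|y|^2\big).
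\]
The right side is nonpositive, because $\omega$ is nonincreasing and $|x|\omega$ is nondecreasing in $|x|$. Thus
\begin{equation}\label{lip}
|V(x)-V(y)|\le\omega(x)\omega(y)|x-y| .
\end{equation}
Put $m:=M_n(0,r)$ and $q(r):=\int_{|y|>r}n(y)\frac r{|y|}\,dy$, so that $m+q\le M$. Since $\|\nabla n-n\nabla c\|_1\le\sqrt{M\cD[n]}$, integration by parts and symmetrization give
\[
r\sqrt{M\cD[n]}\ge\int(\nabla n-n\nabla c)\cdot V\,dx=-2m+\frac1{4\pi}\iint\frac{(V(x)-V(y))\cdot(x-y)}{|x-y|^2}\,n(x)n(y)\,dx\,dy .
\]
The kernel equals $1$ when both points lie in $B(0,r)$. Otherwise it is at least $-\omega(x)\omega(y)$, by \eqref{lip}. So the double integral is at least $m^2-2mq-q^2\ge m^2-2Mq$, and
\[
m(m-8\pi)\le4\pi r\sqrt{M\cD[n]}+2Mq(r).
\]
Hence $(m-8\pi)_+\le\frac r2\sqrt{M\cD[n]}+\frac M{4\pi}q(r)$. It remains to note that $\int_0^\infty q(r)\frac{dr}r=M$, by Fubini's theorem.
\end{proof}

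Next we show that a bound on this excess can replace the restriction on the total mass in the logarithmic HLS inequality. For nonnegative $g,h\in L^1\cap L^\infty$, define
\[
L(g,h):=\frac1{4\pi}\iint g(x)h(y)\ln^+\frac1{|x-y|}\,dx\,dy,\qquad\cH[g]:=L(g,g)-\int g\ln^+g\,dx .
\]

\begin{lemma}\label{lochls}
Let $0\le n\in L^1\cap L^\infty$ have mass $M$, and suppose that
\begin{equation}\label{Q}
\int_0^1\big(M_n(x,r)-8\pi\big)_+\frac{dr}r\le Q\qquad\text{for all }x\in\R^2 .
\end{equation}
Then $\cH[n]\le C(M,Q)$.
\end{lemma}
\begin{proof}
In this proof $C$ denotes absolute constants.

\smallskip
{\bf Step 1}: Localization. If $g$ is supported in a disc of radius $\frac12$, then $\ln^+$ may be replaced by $\ln$ in $L(g,g)$. For such $g$, Lemma \ref{loghls} gives
\begin{equation}\label{small}
\cH[g]\le\|g\|_1\qquad\text{if }\|g\|_1\le8\pi .
\end{equation}
Now let $g$ be arbitrary and $0<a\le\frac12$. We have $|B(x,a)\cap B(y,a)|\ge\pi a^2(1-|x-y|/a)$ and $t\ln^+(1/t)\le1$. By Fubini's theorem,
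\begin{equation}\label{avg}
\cH[g]\le\frac1{\pi a^2}\int\cH[g\one_{B(z,a)}]\,dz+\frac{\|g\|_1^2}a .
\end{equation}
Taking $a=\frac12$ and using \eqref{small}, we obtain
\begin{equation}\label{spread}
\cH[g]\le C\qquad\text{if }\|g\|_1\le16\pi\text{ and }\sup_xM_g(x,1)\le8\pi .
\end{equation}

{\bf Step 2}: A single concentration point. Let $0\le g\le n$ be supported in a disc of radius $\frac12$, with $8\pi<\|g\|_1\le16\pi$. We claim that
\begin{equation}\label{cluster}
\cH[g]\le C(1+Q).
\end{equation}
The function $r\mapsto\max_xM_g(x,r)$ is continuous, so it equals $8\pi$ at some $\rho\in(0,\frac12)$. After a translation, the maximum is attained at $x=0$. By Fubini's theorem and \eqref{Q},
\begin{equation}\label{tail}
\int_{|y|>\rho}g(y)\ln^+\frac1{|y|}\,dy=\int_\rho^1\big(M_g(0,r)-8\pi\big)\frac{dr}r\le Q .
\end{equation}
For $R\in[\rho,2\rho]$ write $g_1:=g\one_{B(0,R)}$ and $g_2:=g-g_1$. Then
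\[
\cH[g]=\cH[g_1]+\cH[g_2]+2L(g_1,g_2).
\]
Since $\|g_2\|_1\le8\pi$, \eqref{small} gives $\cH[g_2]\le8\pi$.

To bound the cross term, we choose $R$ by averaging. Let $p(x,y)$ be the proportion of those $R\in[\rho,2\rho]$ for which $|x|<R\le|y|$. Then $p\le\min\{1,|x-y|/\rho\}$, and $p=0$ unless $|x|<2\rho$ and $|y|>\rho$. Where $p\ne0$ we have $|y|\le|x-y|+2\rho$, and so
\[
p\ln^+\frac1{|x-y|}\le\ln^+\frac1{|y|}+p\ln\Big(1+\frac{2\rho}{|x-y|}\Big)\le\ln^+\frac1{|y|}+2 .
\]
By \eqref{tail}, the average of $L(g_1,g_2)$ over $R$ is at most $4(Q+16\pi)$. We fix an $R$ for which $L(g_1,g_2)$ obeys this bound.

It remains to estimate $\cH[g_1]$. Write $m_1:=\|g_1\|_1=8\pi+\varepsilon$, where $0\le\varepsilon\le8\pi$. By \eqref{tail}, $\varepsilon\ln\frac1{2\rho}\le Q$. The function $h(x):=\rho^2g_1(\rho x)$ is supported in $B(0,2)$. By the choice of $\rho$, it has mass at most $8\pi$ in every unit disc, so $\cH[h]\le C$ by \eqref{spread}. Furthermore,
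\begin{align*}
L(g_1,g_1)&\le L(h,h)+\frac{m_1^2}{4\pi}\ln\frac1\rho,\\
\int g_1\ln^+g_1\,dx&\ge\int h\ln h\,dx+2m_1\ln\frac1\rho\ge\int h\ln^+h\,dx-\frac{4\pi}e+2m_1\ln\frac1\rho .
\end{align*}
Subtracting, we get $\cH[g_1]\le C+\frac{m_1}{4\pi}\,\varepsilon\ln\frac1\rho\le C(1+Q)$. This proves \eqref{cluster}.

\smallskip
{\bf Step 3}: The general case. Let $a:=\frac12e^{-Q/(8\pi)}$. By \eqref{Q}, $(M_n(z,a)-8\pi)\ln\frac1a\le Q$, so $M_n(z,a)\le16\pi$ for all $z$. By \eqref{small} or \eqref{cluster},
\[
\cH[n\one_{B(z,a)}]\le C(1+Q)M_n(z,a).
\]
Now \eqref{avg} yields $\cH[n]\le C(1+Q)M+M^2/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
We may assume that $\cD[n]<\infty$. Since $M>8\pi$, letting $R\to\infty$ in Lemma \ref{excess} shows that $\cD[n]>0$. For $n_\lambda:=\lambda^{-2}n(\cdot/\lambda)$ we have
\[
\cD[n_\lambda]=\lambda^{-2}\cD[n],\qquad\cF[n_\lambda]=\cF[n]+\Big(\frac{M^2}{4\pi}-2M\Big)\ln\lambda=\cF[n]+2\kappa\ln\lambda .
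\]
So $\cD\,e^{\cF/\kappa}$ is invariant under dilation, and it suffices to prove that $\cF[n]\ge-C(M)$ when $\cD[n]=1$. In that case Lemma \ref{excess} gives \eqref{Q} with $Q=\frac12\sqrt M+\frac{M^2}{4\pi}$. By Lemma \ref{lochls}, $\cH[n]\le C(M)$. Now
\[
\cF[n]=-\cH[n]-\int n\ln^-n\,dx+\frac1{4\pi}\iint n(x)n(y)\ln^+|x-y|\,dx\,dy .
\]
We apply \eqref{neg} with $a=n(x)$ and $\psi=\frac M{4\pi}\ln^+|x-y|$, and integrate against $dx\,n(y)\,dy/M$. This gives
\[
\int n\ln^-n\,dx\le\frac1{4\pi}\iint n(x)n(y)\ln^+|x-y|\,dx\,dy+\int\min\{1,|x|^{-M/(4\pi)}\}\,dx .
\]
The last integral is finite because $M>8\pi$, and the theorem follows.
\end{proof}

We return to the evolution. Theorem \ref{ineq} will be used through an elementary differential inequality.

\begin{lemma}\label{ode}
Let $0<T\le\infty$, and let $y$ be real-valued, continuous on $[0,T)$ and locally absolutely continuous on $(0,T)$. Suppose that
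\[
y'\le-h(t)\big(c_0e^{-y/\kappa}-\eta\big)\quad\text{almost everywhere},
\]
where $h\ge1$ is measurable, $c_0>0$, and $0\le\eta\le\frac{c_0}2e^{-y(0)/\kappa}$. Then $T\le\int_0^Th\,dt\le\frac{2\kappa}{c_0}e^{y(0)/\kappa}$.
\end{lemma}
\begin{proof}
We have $y'\le0$ wherever $y\le y(0)+\kappa\ln2$. By continuity, $y\le y(0)$ on $[0,T)$. Hence $(e^{y/\kappa})'\le-c_0h/(2\kappa)$, while $e^{y/\kappa}$ stays positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $E(t):=\frac12\|\bu(t)\|_2^2$ and $T_0:=2e\kappa\Lambda/c_M$. By Theorems \ref{ineq} and \ref{reg}, almost surely
\begin{equation}\label{key}
\cD[n(t)]\ge c_M\,e^{E(t)/\kappa}e^{-\cJ(t)/\kappa}\qquad\text{for almost every }t\in(0,\tau).
\end{equation}
The free energy does not control $E$, because $\cF$ is unbounded below. It is the factor $e^{E/\kappa}$ in \eqref{key} that absorbs the noise terms.

\smallskip
{\bf Step 1}: General noise. For $\theta>0$ let
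\[
\Omega_\theta:=\Big\{\cM_t\le\kappa+\frac\theta2\langle\cM\rangle_t\ \text{ for all }t<\tau\Big\}.
\]
The process $\exp(\theta\cM-\frac{\theta^2}2\langle\cM\rangle)$, stopped at $\tau_m$, is a positive supermartingale. The maximal inequality and the limit $m\to\infty$ give $\bP(\Omega_\theta^c)\le e^{-\theta\kappa}$. By (H1) and \eqref{mart}, there is $C_1=C_1(M)$ such that
\[
\frac12\|\bff(\bu)\|_{HS}^2+\frac\theta2\frac{d\langle\cM\rangle_t}{dt}\le\frac K2(1+2E)(1+2\theta E)\le\eta\,e^{E/\kappa},\qquad\eta:=C_1K(1+\theta).
\]
Define
\begin{equation}\label{y}
y(t):=\cJ(0)+\kappa+\int_0^t\big(\eta\,e^{E/\kappa}-\cD[n]\big)\,ds .
\end{equation}
On $\Omega_\theta$ we have $\cJ\le y$, by \eqref{dJ}. Then \eqref{key} gives
\[
y'\le-e^{E/\kappa}\big(c_Me^{-y/\kappa}-\eta\big).
\]
Since $e^{y(0)/\kappa}=e\Lambda$, Lemma \ref{ode} shows that $\tau\le T_0$ on $\Omega_\theta$, provided that $\eta\le c_M/(2e\Lambda)$.

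If $K=0$, every $\theta$ is admissible and $\tau\le T_0$ almost surely. If $K>0$, we take $1+\theta=c_M/(2eC_1K\Lambda)$ and obtain
\[
\bP(\tau>T_0)\le e^\kappa\exp\Big(-\frac{\kappa c_M}{2eC_1K\Lambda}\Big).
\]
If this choice gives $\theta\le0$, the right side is at least $1$ and the bound is trivial. This proves \eqref{blow}, with $C_M\ge2e\kappa/c_M$.

\smallskip
{\bf Step 2}: Additive noise. Let $T:=T_0+1$ and $\bZ(t):=\int_0^te^{(t-s)\Delta}{\bf g}\,dW_s$. By Lemma \ref{conv}, applied to $(1-\Delta)^{1/2}{\bf g}$, the process $\bZ$ is a centered Gaussian element of the separable Banach space $C([0,T];H^{3/2})$. The support of its law is a linear subspace and so contains $0$. Hence, for every $\varepsilon\in(0,1)$, the event
\[
\sup_{t\le T}\big(\|\bZ(t)\|_2+\|\bZ(t)\|_\infty\big)\le\varepsilon
\]
has positive probability. We work on this event.

The field $\bv:=\bu-\bZ$ solves $\partial_t\bv=\Delta\bv-\mathcal P\nabla\cdot(\bu\otimes\bu+\nabla c\otimes\nabla c)$ with $\bv(0)=\bu_0$. Let $y:=\cJ[n,\bv]$. The energy equality for $\bv$, \eqref{dF} and $\nabla\cdot\bZ=0$ give
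\begin{align*}
y'&=-\cD[n]-\|\nabla\bv\|_2^2+\int\bZ\cdot(\nabla n-n\nabla c)\,dx+\int\big((\bu\cdot\nabla)\bv\big)\cdot\bZ\,dx\\
&\le-\cD[n]-\|\nabla\bv\|_2^2+\varepsilon\sqrt{M\cD[n]}+\varepsilon(\|\bv\|_2+1)\|\nabla\bv\|_2\\
&\le-\frac12\cD[n]+C_2\varepsilon^2h,
\end{align*}
where $h:=\exp(\|\bv\|_2^2/(2\kappa))$ and $C_2=C_2(M)$. By Theorem \ref{ineq}, $\cD[n]\ge c_Mhe^{-y/\kappa}$. For small $\varepsilon$, Lemma \ref{ode} applies on $[0,\tau\wedge T)$ with $c_0=c_M/2$. It gives $\tau\wedge T\le4\kappa\Lambda/c_M<T_0$, so $\tau\le T_0$.

\smallskip
{\bf Step 3}: Linear noise. Here $\frac12\|\bff(\bu)\|_{HS}^2=\alpha^2E$ and $d\langle\cM\rangle_t=4\alpha^2E^2dt$. Set
\[
\eta:=\frac{c_M}{2e\Lambda},\qquad\lambda:=\frac{\alpha^2}{16\eta},\qquad S:=8\alpha^2\kappa^2T_0+1,\qquad\rho:=\tau\wedge\inf\{t<\tau:\langle\cM\rangle_t\ge S\}.
\]
By Young's inequality, $\frac12\int_0^t\|\bff(\bu)\|_{HS}^2\,ds\le\eta t+\lambda\langle\cM\rangle_t$. We apply the Dambis-Dubins-Schwarz theorem to the martingale $\int_0^t\one_{[0,\rho)}\,d\cM$. On an extension of the probability space, it gives a Brownian motion $\beta$ with $\cM_t=\beta_{\langle\cM\rangle_t}$ for $t<\rho$.

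The event $\{\beta_s+\lambda s\le\kappa\text{ for all }s\le S\}$ has positive probability. On it, \eqref{dJ} gives $\cJ\le y$ on $[0,\rho)$, with $y$ as in \eqref{y}. By \eqref{key} and Lemma \ref{ode},
\[
\rho\le\int_0^\rho e^{E/\kappa}\,dt\le T_0 .
\]
Since $E^2\le2\kappa^2e^{E/\kappa}$, we get $\langle\cM\rangle_t\le S-1$ for all $t<\rho$. Therefore $\tau=\rho\le T_0$.

Together with Theorem \ref{local}, Proposition \ref{cont} and Section \ref{s4}, this completes the proof of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $0<M\le8\pi$ we apply Theorem \ref{main}(i); for $M=0$ the system is the two-dimensional Navier-Stokes equation. Let $M>8\pi$ and $0<t_0<\tau$. By Theorem \ref{reg}, $n(t_0)$ satisfies \eqref{finite}. Theorem \ref{main}(ii) with $K=0$, applied from time $t_0$, gives
\[
\tau\le t_0+C_M\exp\big(\cJ[n(t_0),\bu(t_0)]/\kappa\big)<\infty .\qedhere
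\]
\end{proof}

\end{document}
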